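\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,sectsty,hyperref}
\allsectionsfont{\mdseries\scshape\centering}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Minimal $H$-factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $H$-factor of $K_n$ is a set of vertex-disjoint copies of a fixed graph $H$ that together use every vertex. How cheap can such a factor be when the edges carry independent uniform or exponential weights?

Federico and Larsson Danielsson proved that if $H$ has a cycle and maximum $1$-density $d^*$, then the minimum weight has order $n^{1-1/d^*}$ and lies within $\Op(M^{3/4})$ of its median $M$. We give a short proof that needs only the Janson and Efron--Stein inequalities. The factor is built greedily. Concentration holds because the variance is at most twice the mean, which also improves the exponent $3/4$ to $1/2$.
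\end{abstract}

\section{Introduction}

\subsection{Minimum weight problems}
Give the edges of the complete graph $K_n$ independent random weights $X_e$ with a common distribution. A family $\mathcal F$ of edge sets then determines two random variables,
\[
T:=\min_{Q\in\mathcal F}\max_{e\in Q}X_e
\qquad\text{and}\qquad
W:=\min_{Q\in\mathcal F}\sum_{e\in Q}X_e .
\]
For uniform weights, $T$ locates the threshold at which $G_{n,p}$ acquires a member of $\mathcal F$. The classical results on $W$ concern spanning trees~\cite{Frieze} and perfect matchings~\cite{AldousZeta}, where $W$ converges to a constant.

For $H$-factors, the threshold problem was studied by Ruci\'nski~\cite{Ruc} and by Johansson, Kahn and Vu~\cite{JKV}. The minimum weight problem was taken up by Federico and Larsson Danielsson~\cite{FD}, who proved the following theorem with $M^{3/4}$ in place of $M^{1/2}$. Our aim is a simpler proof of it, and of its version for partial factors (Theorem~\ref{thm:main}).

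\begin{theorem}\label{thm:intro}
Fix a graph $H$ that contains a cycle, and let $d^*$ be its maximum $1$-density. Under $U(0,1)$ or $\Exp(1)$ edge weights, the minimum weight $F_H$ of an $H$-factor of $K_n$ has median $M=\Theta(n^{1-1/d^*})$, and $|F_H-M|=\Op(M^{1/2})$.
\end{theorem}

\subsection{Proof strategy}
The lower bound is a first moment count. For the upper bound we remove cheap copies of $H$ one at a time. The set of remaining vertices depends on the weights, but this does no harm, because \emph{every} set of $m$ vertices contains a cheap copy. The union bound over these sets raises the price of a copy from about $m^{-1/d^*}$ to about $m^{-1/d^*}\log(\e n/m)$. Since $d^*>1$, these prices still add up to $O(n^{1-1/d^*})$. The last few copies may be expensive, so the procedure says little about $T$, but their share of the sum is negligible.

Concentration uses nothing about factors. As one edge weight grows from zero, $W$ grows at unit speed until that edge leaves the optimum, and is constant afterwards. It follows that the term of an edge in the Efron--Stein inequality is at most twice its expected contribution to $W$. Summing over the edges gives $\Var W\le 2\,\E W$.

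\subsection{Structure of the paper}
Section~\ref{sec:defs} fixes notation. Section~\ref{sec:results} states the full theorem and relates the proof to earlier work. The whole proof is in Section~\ref{sec:proofs}. Section~\ref{sec:other} is a supplement that extends the theorem to other weight distributions.

\section{Definitions and notation}\label{sec:defs}

\subsection{Notation}
A graph $J$ has $v_J$ vertices and $e_J$ edges. Copies of a graph need not be induced. We write $Y_n=\Op(y_n)$ if for each $\varepsilon>0$ there is a $C$ such that $\Pr(|Y_n|>Cy_n)<\varepsilon$ for all large $n$. Constants never depend on $n$, and $\e$ is the base of the natural logarithm.

\subsection{Density}
The \emph{maximum $1$-density} of $H$ is
\[
d^*:=\max\{e_J/(v_J-1): J\subseteq H,\ v_J\ge2\},
\]
and $H^*$ denotes a subgraph attaining it. Thus $d^*>1$ exactly when $H$ has a cycle. From here on $H$ is a fixed graph with $d^*>1$, and we abbreviate
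\[
v:=v_H,\qquad h:=e_H,\qquad d:=d^*,\qquad \beta:=1-1/d\in(0,1).
\]

\subsection{Minimum weight factors}
As in~\cite{FD}, $n$ is always a multiple of $v$. For $\alpha\in[0,1)$, an \emph{$(\alpha,H)$-factor} is a set of vertex-disjoint copies of $H$ in $K_n$ that leaves at most $\alpha n$ vertices uncovered. Its weight is the sum of the weights of its edges, and $F_H(\alpha n,n)$ is the least such weight. We put $F_H(n):=F_H(0,n)$, so that $F_H(\alpha n,n)\le F_H(n)$.

\subsection{Edge weight distribution}
Until Section~\ref{sec:other}, the weights are independent copies of a variable $X$ that is either $U(0,1)$ or $\Exp(1)$. In both cases its density $g$ satisfies, for all $x>0$,
\begin{equation}\label{eq:weights}
g(x)\le1,\qquad \Pr(X>x)\le\e^{-x},\qquad \Pr(X>x)\le g(x).
\end{equation}
These three facts are used for the lower bound, the upper bound and concentration, respectively.

\section{Results}\label{sec:results}

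\begin{theorem}\label{thm:main}
Let $H$ be a graph with $d^*>1$ and let $\alpha\in[0,1)$. There are constants $0<a<b$ such that, with probability $1-\exp(-\Omega(n^{1-1/d^*}))$,
\[
an^{1-1/d^*}\le F_H(\alpha n,n)\le bn^{1-1/d^*}.
\]
Moreover, if $M$ is a median of $F_H(\alpha n,n)$, then $M=\Theta(n^{1-1/d^*})$ and
\[
|F_H(\alpha n,n)-M|=\Op(M^{1/2}).
\]
\end{theorem}

Taking $\alpha=0$ gives Theorem~\ref{thm:intro}. Theorem~\ref{thm:main} contains the main theorem of~\cite{FD} (Theorems~1.1 and~3.1 there), in which the probability is $1-n^{-\omega(1)}$ and the error is $\Op(M^{3/4})$. We do not revisit the separate results of that paper on covers.

In~\cite{FD} the upper bound is obtained by splitting each edge in two, following Walkup~\cite{Walkup}, and repeating this over logarithmically many rounds. Each round uses Ruci\'nski's theorem on partial factors~\cite{Ruc}, and the factor is finished by the Johansson--Kahn--Vu theorem~\cite{JKV}. Concentration is obtained by applying Talagrand's inequality to a dual problem and then completing a partial factor with one more split. Larsson Danielsson~\cite{LD} later generalised this second argument. For $H$-factors his result takes the upper bound from~\cite{FD} and again gives the exponent $3/4$. Another route to the order of the upper bound is the theorem of Frankston, Kahn, Narayanan and Park on spread families~\cite[Theorem~1.7]{FKNP}, which moves the work into a much deeper result. The proof below uses none of these theorems, and has no recursion, dual problem or completion step.

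Its ingredients have the following sources. Proposition~\ref{prop:lower} is the first moment argument of~\cite{FD}, applied directly to $H^*$. The estimate~\eqref{eq:free} is a case of a bound of Janson, \L uczak and Ruci\'nski~\cite[Theorem~3.9]{JLR}, and we include its derivation. Combining it with a union bound over vertex sets of one linear size is the standard proof of Ruci\'nski's theorem~\cite[Theorem~4.9]{JLR}, and union bounds over smaller sets also occur in tiling problems, for instance in~\cite{NS}. Our point is that treating all sizes at once already gives a complete factor of the right weight. Bounds on the variance in terms of the mean are classical in first passage percolation; see Kesten~\cite{Kesten}, and Aldous~\cite{AldousWeak} for exponential weights on general graphs. Proposition~\ref{prop:var} adapts the Efron--Stein proof of Kesten's bound~\cite[Chapter~3]{ADH} to arbitrary families.

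\section{Proofs}\label{sec:proofs}
We prove three propositions, none of which depends on the others, and combine them at the end of the section.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Let $\alpha\in[0,1)$ and $\gamma:=(1-\alpha)/v$. There is an $a>0$ such that $\Pr\big(F_H(\alpha n,n)\le an^\beta\big)\le\e^{-\gamma n}$.
\end{proposition}

\begin{proof}
Let $H^*$ have $u$ vertices and $f=d(u-1)$ edges, and put $t:=\lceil\gamma n\rceil$. Every $(\alpha,H)$-factor contains $t$ vertex-disjoint copies of $H^*$. There are at most $n^{ut}/t!$ such collections of copies, and each has $ft$ edges. Since $g\le1$, the probability that a given one weighs at most $L$ is bounded by the volume $L^{ft}/(ft)!$ of the simplex $\{x\in[0,\infty)^{ft}:\sum_i x_i\le L\}$. Using $j!\ge(j/\e)^j\ge(\gamma n/\e)^j$ for $j=t$ and $j=ft$, we get
\[
\Pr\big(F_H(\alpha n,n)\le an^\beta\big)
\le\frac{n^{ut}}{t!}\cdot\frac{(an^\beta)^{ft}}{(ft)!}
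\le\Big((\e/\gamma)^{f+1}a^f\,n^{u-1-f/d}\Big)^t .
\]
The exponent $u-1-f/d$ is zero. Choose $a$ so that $(\e/\gamma)^{f+1}a^f=1/\e$.
\end{proof}

\subsection{Cheap copy lemma}
We use Janson's inequality in the form given in~\cite[Theorem~2.18(ii)]{JLR}.

\begin{theorem}[Janson's inequality]\label{thm:janson}
Let $\mathcal A$ be a nonempty family of nonempty edge sets in $K_m$, and let $0<p<1$. Put $\mu:=\sum_{A\in\mathcal A}p^{|A|}$ and $\Lambda:=\sum p^{|A\cup A'|}$, where the second sum is over ordered pairs $(A,A')\in\mathcal A^2$ with $A\cap A'\ne\emptyset$, including those with $A=A'$. Then $G_{m,p}$ contains no member of $\mathcal A$ with probability at most $\exp(-\mu^2/\Lambda)$.
\end{theorem}

\begin{lemma}\label{lem:cheap}
Let $c:=2^{-h}(v+1)^{-v}$, and let $m\ge v$ and $k\ge1$ be integers. With probability at least $1-\e^{-ckm}$, a given set of $m$ vertices contains a copy of $H$ whose edges each weigh at most $km^{-1/d}$.
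\end{lemma}

\begin{proof}
Put $p:=m^{-1/d}/2$. By~\eqref{eq:weights} and $p\le1/2$, an edge weighs more than $km^{-1/d}$ with probability at most $\e^{-2kp}\le(1-p)^k$. So the graph formed by the other edges stochastically dominates a union of $k$ independent copies of $G_{m,p}$, and it suffices to show that
\begin{equation}\label{eq:free}
\Pr(G_{m,p}\text{ contains no copy of }H)\le\e^{-cm}.
\end{equation}
Apply Theorem~\ref{thm:janson} to the edge sets of the copies of $H$ in $K_m$. Then $\Lambda/\mu^2=\E[p^{-I}\one_{I\ge1}]$, where $I$ is the number of edges shared by two independent uniformly random copies. The two copies share exactly $j$ vertices with probability at most $\binom vj(v/m)^j$. If they do, and $I\ge1$, then $I\le d(j-1)$ by the definition of $d$, so $p^{-I}=2^Im^{I/d}\le2^hm^{j-1}$. Hence
\[
\frac{\Lambda}{\mu^2}\le\sum_{j=2}^v\binom vj\Big(\frac vm\Big)^j2^hm^{j-1}
\le\frac{2^h(v+1)^v}{m}=\frac1{cm},
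\]
which gives~\eqref{eq:free}.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
There is a constant $C$ such that, for all $s\ge0$,
\[
\Pr\big(F_H(n)>C(n^\beta+s)\big)\le n\e^{-s}.
\]
\end{proposition}

\begin{proof}
For $v\le m\le n$, let
\[
k_m:=\Big\lceil\frac1c\Big(\log\frac{\e n}m+\frac sm\Big)\Big\rceil .
\]
Since $\binom nm\le(\e n/m)^m$, we have $\binom nm\e^{-ck_mm}\le\e^{-s}$. By Lemma~\ref{lem:cheap} and a union bound, the following holds with probability at least $1-n\e^{-s}$: for every $m\ge v$, every set of $m$ vertices contains a copy of $H$ of weight at most $hk_mm^{-1/d}$.

On this event, pick such a copy among the uncovered vertices and repeat, for $m=n,n-v,\dots,v$. The result is an $H$-factor. Rounding up at most doubles a number that is at least $1$, so
\[
F_H(n)\le\frac{2h}c\bigg(\sum_{m=1}^nm^{-1/d}\log\frac{\e n}m
+s\sum_{m=1}^\infty m^{-1-1/d}\bigg).
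\]
The second sum converges. By monotonicity, the first is at most
\[
\int_0^nx^{\beta-1}\log\frac{\e n}x\,\mathrm dx=(\beta^{-1}+\beta^{-2})\,n^\beta.\qedhere
\]
\end{proof}

\subsection{Concentration}
We use the Efron--Stein inequality in the form given in~\cite[Theorem~3.1]{BLM}.

\begin{theorem}[Efron--Stein inequality]\label{thm:ES}
Let $Z,Z_1,\dots,Z_N$ be square-integrable functions of independent random variables $Y_1,\dots,Y_N$, where $Z_i$ does not depend on $Y_i$. Then $\Var Z\le\sum_i\E[(Z-Z_i)^2]$.
\end{theorem}

\begin{proposition}\label{prop:var}
For any nonempty family $\mathcal F$ of edge sets in $K_n$, the minimum weight $W$ of a member of $\mathcal F$ satisfies $\Var W\le2\,\E W$.
\end{proposition}

\begin{proof}
For every $\theta\in[0,\infty]$, the last inequality in~\eqref{eq:weights} gives
\begin{equation}\label{eq:one}
\E[\min(X,\theta)^2]=\int_0^\theta2x\,\Pr(X>x)\,\mathrm dx
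\le2\,\E[X\one_{X<\theta}].
\end{equation}
Let $Q$ be a cheapest member of $\mathcal F$, with ties broken by a fixed order. Fix an edge $e$. Let $w_0$ be the least weight of a member avoiding $e$, and let $w_1$ be the least weight, not counting $X_e$, of a member containing $e$. (One of them may be $\infty$.) Then $W=\min(w_0,w_1+X_e)$.

Put $W_e:=\min(w_0,w_1)$ and $\theta:=\max(w_0-w_1,0)$. Neither depends on $X_e$. We have $W-W_e=\min(X_e,\theta)$, and $X_e<\theta$ forces $e\in Q$. Applying~\eqref{eq:one} conditionally on the other weights therefore gives
\[
\E[(W-W_e)^2]\le2\,\E[X_e\one_{e\in Q}].
\]
The right-hand sides sum over $e$ to $2\,\E W$, so Theorem~\ref{thm:ES} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F:=F_H(\alpha n,n)$ and recall that $F\le F_H(n)$. Proposition~\ref{prop:lower}, and Proposition~\ref{prop:upper} with $s=n^\beta$, show that $an^\beta\le F\le2Cn^\beta$ except with probability $\e^{-\gamma n}+n\exp(-n^\beta)$. In particular $M=\Theta(n^\beta)$.

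Integrating the tail bound of Proposition~\ref{prop:upper} gives $\E F\le C(n^\beta+\log n+1)$. Hence $\sigma^2:=\Var F=O(M)$ by Proposition~\ref{prop:var}. By Chebyshev's inequality, $|F-\E F|=\Op(\sigma)$ and $|M-\E F|\le2\sigma$. Thus $|F-M|=\Op(M^{1/2})$.
\end{proof}

\section{Other edge weight distributions}\label{sec:other}
It is shown in~\cite[Section~5]{FD} that, to first order, the minimum weight depends only on the behaviour of the weight distribution near $0$. Under the same hypothesis, all of Theorem~\ref{thm:main} remains true.

\begin{theorem}
Theorem~\ref{thm:main} holds for i.i.d.\ positive edge weights whose distribution function satisfies $G(x)=\lambda x+o(x)$ as $x\to0$, for some $\lambda>0$.
\end{theorem}

\begin{proof}
Suppose first that $X\le B$ for a constant $B$. The quantile function $q$ of $X$ is bounded and nondecreasing, and $q(y)/y\to1/\lambda$ as $y\to0$. So $q(y)/y$ lies between two positive constants on $(0,1)$. Writing $X_e=q(U_e)$ with $U_e$ uniform, we see that Propositions~\ref{prop:lower} and~\ref{prop:upper} carry over with other values of $a$ and $C$. Next, $\E[\min(X,\theta)^2]\le\min(\theta,B)^2$, while $\E[X\one_{X<\theta}]$ is nondecreasing in $\theta$ and, for small $\theta$, is at least
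\[
\frac\theta4\big(G(\theta/2)-G(\theta/4)\big)\ge\frac{\lambda\theta^2}{32}.
\]
Hence~\eqref{eq:one}, and with it Proposition~\ref{prop:var}, holds with some constant in place of the factor $2$ in the bound. The theorem follows as before.

In general, choose $A>0$ with $\Pr(X>A)\le1/(8v)$, and call an edge \emph{heavy} if it weighs more than $A$. Put $B:=2vA$, and let $F'$ be the value of $F=F_H(\alpha n,n)$ for the truncated weights $\min(X_e,B)$. By the Chernoff bound, with probability $1-\e^{-\Omega(n)}$ no vertex meets more than $n/(4v)$ heavy edges. We claim that $F=F'$ on this event, provided $n>2v$.

Let $Q$ attain $F'$. It suffices to show that no edge of $Q$ was truncated, so suppose that a copy $H'\in Q$ has an edge $xy$ with $X_{xy}>B$. Exclude the vertices of $H'$, the vertices joined to $H'$ by a heavy edge, and the vertices of every copy in $Q$ that is joined to $x$ by a heavy edge. This excludes at most $v+n/4+n/4<n$ vertices, so some vertex $z$ remains. Exchanging the roles of $x$ and $z$ in $Q$ gives another $(\alpha,H)$-factor. It loses $xy$, of truncated weight $2vA$, and gains fewer than $2v$ edges, none of them heavy. This contradicts the choice of $Q$ and proves the claim.

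The bounded case applies to $F'$, so the bounds $an^\beta\le F\le bn^\beta$ hold with the required probability. Also $|F-M'|=\Op(n^{\beta/2})$ for a median $M'$ of $F'$. This forces every median $M$ of $F$ to lie within $O(n^{\beta/2})$ of $M'$, and so $|F-M|=\Op(M^{1/2})$.
\end{proof}

\end{document}
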